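\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\irr}{^{\rm irr}}
\newcommand{\tiltimes}{\mathbin{\tilde\times}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Classifying quantum group subrepresentations]{Classifying quantum group subrepresentations without easiness}
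\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact matrix quantum group $S_N\subset G\subset B_N^{\#+}$, Gromada and Weber described the intertwiners of the quantum group $G\irr$ generated by the $(N-1)$-dimensional subrepresentation, and they asked for all $G$ with a prescribed $G\irr$. We answer this question for $G\supset S_N^+$ and $N\ge5$. More generally, we list all quantum groups between $S_N^+$ and $O_N^+$, that is, all linear categories of non-crossing partitions. The bound $N\ge5$ is sharp. We also prove that $O_n^*$ is the only quantum group strictly between $O_n$ and $O_n^+$ for every $n\ge3$. This determines the possible $G\irr$ for $G\supset B_N$ and solves a problem of Banica, Bichon, Collins and Curran.
\end{abstract}

\maketitle

\section*{Introduction}

A compact matrix quantum group in the sense of Woronowicz \cite{Wor87} is given by a matrix of non-commuting coordinates, its \emph{fundamental representation}. It can be recovered from the intertwiners between the tensor powers of this matrix \cite{Wor88}. For $S_N\subset G\subset O_N^+$, every intertwiner is a linear combination of maps indexed by set partitions. Banica and Speicher \cite{BS09} called $G$ \emph{easy} if single partitions suffice to span the intertwiner spaces. The easy quantum groups are all known \cite{RW16}, and seven of them contain $S_N^+$ \cite{Web13}.

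Much less is known about arbitrary linear combinations. Gromada and Weber \cite{GW18} considered the case $G\subset B_N^{\#+}$, where the fundamental representation splits as $v\oplus r$ with $r$ one-dimensional. Their main theorem computes the category of the quantum group $G\irr$ generated by $v$ from the category of $G$. In the opposite direction, they described three extensions of a given $H=G\irr$, namely $H*\hat\Z_2$, $H\times\hat\Z_2$ and $H\times E$, where $E$ is trivial. This leaves open which $H$ occur. It also leaves open the question, raised in \cite[Section 5.5]{GW18}, of finding all extensions of $H$.

Further extensions were constructed in \cite{GW19b} from partitions with extra singletons; see \cite{Fre17} for a related classification of coloured non-crossing partitions. Those classifications assume that the category is spanned by partitions of the kind considered. The computer search in \cite{GW19a} allows linear combinations, but only generators on at most four points. For $O_n\subset H\subset O_n^+$, Banica, Bichon, Collins and Curran \cite{BBCC} proved that the inclusion $O_n\subset O_n^*$ is maximal and stated the problem whether $O_n^*$ is the only intermediate quantum group. Banica \cite{Ban18} studied this problem for linear combinations of two partitions.

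The common difficulty is to exclude a new intertwiner on a very large number of points. In this article we do so for quantum groups containing $S_N^+$ and for those containing $O_n$. The resulting classifications are stated in the next section.

\section{Main results}

Fix one of the orthogonal matrices $U=U_{(N,\pm)}$ of \cite{GW18}. It maps the unit vector $\eta=N^{-1/2}(1,\dots,1)$ to $\pm e_N$. If $S_N\subset G\subset O_N^+$, then the fundamental representation $u$ is reducible exactly when $G\subset B_N^{\#+}$. In this case $UuU^*=v\oplus r$, and $G\irr=G\irr_\pm$ is the quantum group generated by $v$.

\subsection{Warm up example}
Let $S_5^+\subset G\subset B_5^{\#+}$ and suppose that the 15-dimensional complement of the fixed vector in $v\otimes v$ is irreducible. Its restriction to $S_5^+$ has a summand of dimension 11. Let $A$ and $B$ project onto this summand in the first two and in the last two factors of $v^{\otimes3}$. Consider the subspace of $v^{\otimes 3}$ killed by both contractions of neighbours. If it were reducible, some $G$-invariant part of it would avoid the largest $S_5^+$-summand. By Schur's lemma, $A$ and $B$ would both have mean $11/15$ on that part. But away from the largest summand we have $A+B\le4/3<22/15$ (Lemma~\ref{L.angle}). Section~\ref{sec.leading} turns this observation into an induction.

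\subsection{Main theorems}
Let $\D=\langle s,r\mid s^2=r^2=1\rangle$ be the infinite dihedral group and let $\D'=\langle r,srs\rangle$, a subgroup of index two. In the following algebras, all elements of $\D$ are group-like.

\begin{defn}
Let $\Theta$ be a normal subgroup of $\D$.
\begin{enumerate}
\item Suppose $\Theta\subset\D'$ and let $o$ be the fundamental representation of $O_{N-1}^+$. We denote by $O(\Theta)$ the quantum group generated by the matrix $so\oplus r$ over $\C[\D/\Theta]\otimes\C[O_{N-1}^+]$.
\item Let $\Lambda\subset\D$ be a subgroup containing $\Theta$ and $s$. Form the crossed product
$$\Big(\mathop{*}_{\D/\Lambda}\C[S_N^+]\Big)\rtimes\D/\Theta,$$
where the group permutes the free factors by translation. Let $a$ be the fundamental representation of $(S_N^+)\irr$ in the factor indexed by $\Lambda$. We denote by $S(\Theta,\Lambda)$ the quantum group with this algebra and fundamental representation $sa\oplus r$.
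\end{enumerate}
\end{defn}

The matrix $sa\oplus r$ does generate the crossed product, because $a\subset(sa)^{\otimes2}$ and $s\subset a\otimes sa$.

\begin{mainthm}[Section~\ref{sec.red}]\label{TA}
Let $N\ge5$. The quantum groups $S_N^+\subset G\subset B_N^{\#+}$ are precisely the $U^*G'U$ with $G'$ from the following list, which has no repetitions.
\begin{enumerate}
\item $O_{N-1}^+*\hat\Z_2$ and the $O(\Theta)$. Here $G\irr=O_{N-1}^+$.
\item $S(\Theta,\Lambda)$ with $s\notin\Theta$. Here $G\irr=(S_N^+)\irr\tiltimes\hat\Z_2$.
\item $S(\Theta,\Lambda)$ with $s\in\Theta$. Here $G\irr=(S_N^+)\irr$.
\end{enumerate}
\end{mainthm}

The next theorem removes the assumption of reducibility. Put $T=1-2\eta\eta^*$.

\begin{mainthm}[Section~\ref{sec.irred}]\label{TB}
Let $N\ge5$. Exactly seven quantum groups $S_N^+\subset G\subset O_N^+$ have an irreducible fundamental representation:
$$O_N^+,\qquad H_N^+,\qquad TH_N^+T,\qquad (S_{N+1}^+)\irr_\pm,\qquad (S_{N+1}^+)\irr_\pm\tiltimes\hat\Z_2.$$
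\end{mainthm}

The last theorem concerns categories with crossings.

\begin{mainthm}[Section~\ref{sec.orth}]\label{TC}
Let $n\ge3$. The only quantum groups $O_n\subset H\subset O_n^+$ are $O_n$, $O_n^*$ and $O_n^+$. Consequently, if $N\ge4$ and $B_N\subset G\subset B_N^{\#+}$, then $G\irr$ is $O_{N-1}$, $O_{N-1}^*$ or $O_{N-1}^+$.
\end{mainthm}

In Section~\ref{sec.ex} we show that the countable list of Theorem~\ref{TA} becomes uncountable if $N=4$, or if $S_N^+$ is replaced by $S_N$. We do not determine all $G\irr$ under the sole assumption $S_N\subset G$. That problem contains the maximality conjecture for $S_N\subset S_N^+$ (see \cite{McC26}), which is not settled here.

\subsection{Examples}

\begin{ex}
The subgroups allowed in Theorem~\ref{TA}(1) are $\D'$ and $\langle(sr)^{2k}\rangle$, $k\in\N_0$. They give $O_{N-1}^+\times E$ and the products $O_{N-1}^+\times_{2k}\hat\Z_2$ of \cite{GW19b}. In case (3) the index of $\Theta$ is at most two, so there are three pairs $(\Theta,\Lambda)$. These give the three extensions of $(S_N^+)\irr$ found in \cite{GW18}.
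\end{ex}

\begin{ex}
All the quantum groups of Theorem~\ref{TB} appear in \cite{GW18}; the new assertion is that there are no others. Likewise, by Theorem~\ref{TC}, the quantum group $U^*(O_{N-1}^*\times E)U$ of \cite{Ban18,GW18} is the only one strictly between $B_N$ and $B_N^+$ for $N\ge4$.
\end{ex}

\section{Quantum groups and their representations}

We work with the Hopf $*$-algebras $\C[G]$ and use the notation of \cite{GW18}. Representations are unitary, and a representation and its space share one symbol. The trace $\Tr$ is not normalized.

\subsection{Rotation and restriction}
Let $x_1,\dots,x_m$ be representations with self-adjoint entries. We view an operator on $x_1\otimes\dots\otimes x_m$ as a tensor whose legs are cyclically ordered as $1,\dots,m,m',\dots,1'$, the primed ones being the inputs. Intertwiners correspond to fixed tensors. The \emph{rotation} $R$, which shifts the legs by one place, takes fixed tensors to fixed tensors.

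\begin{lem}\label{L.marg}
Let $G\subset O_N^+$, let $x$ be irreducible and let $p\in\End_G(x\otimes y)$. Then
$$\Tr(p(A\otimes1))=\Tr p\cdot\Tr A/\dim x$$
for every operator $A$ on $x$. The same holds with the factors interchanged.
\end{lem}
\begin{proof}
Since $G$ is of Kac type, the partial trace of $p$ over $y$ is an intertwiner. By Schur's lemma it is a scalar.
\end{proof}

\begin{lem}\label{L.kernel}
Let $G\subset G_0\subset O_N^+$, and suppose that all irreducible representations of $G_0$ stay irreducible on $G$. Then, among the subgroups with this property, $G$ is determined by the group of those one-dimensional representations of $G_0$ that become trivial on $G$. If this group is trivial, then $G=G_0$.
\end{lem}
\begin{proof}
The $G$-fixed vectors in $u^{\otimes k}$ form the sum of the $G_0$-isotypic components of these representations. The fixed vectors determine $G$ by \cite{Wor88}.
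\end{proof}

\subsection{Known fusion rules}\label{secc.fusion}
We use the following facts.

(a) The irreducible representations of $O_n^+$ are the spaces $V_k\subset(\C^n)^{\otimes k}$ of tensors killed by all contractions of neighbouring legs, and $V_k\otimes V_1\simeq V_{k-1}\oplus V_{k+1}$ for $k\ge1$ \cite{Ban96}.

(b) For $N\ge4$, the irreducible representations of $S_N^+$ are $f_0=1$, $f_1=\eta^\perp$, $f_2,\dots$, and $f_k\otimes f_1\simeq f_1\otimes f_k\simeq f_{k-1}\oplus f_k\oplus f_{k+1}$ for $k\ge1$ \cite{Ban99}. Their dimensions satisfy $d_0=1$, $d_1=N-1$ and $d_{k+1}=(N-2)d_k-d_{k-1}$.

(c) The irreducible representations $h_w$ of $H_N^+$ are indexed by the words over $\Z_2$. We have $h_\emptyset=1$, $h_1=u$, $h_0|_{S_N^+}=f_1$ and $h_{wi}\otimes h_j\simeq h_{wij}\oplus h_{w(i+j)}\oplus\delta_{ij}h_w$. Conjugation reverses words \cite{BV09}.

(d) The irreducible representations of a free product are the tensor products of non-trivial irreducible representations of the factors in which neighbours come from different factors \cite{Wan95}.

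(e) Let $b$ be the compression to $f_1\otimes f_1$ of the map $e_i\otimes e_j\mapsto\delta_{ij}e_i\otimes e_i$. For $N\ge4$, the category of $(S_N^+)\irr\tiltimes\hat\Z_2$ is generated by $b$ \cite[Proposition 6.3]{GW18}. Its algebra is $\C[\Z_2]\otimes\C[S_N^+]$, and its fundamental representation is $sf_1$, where $s$ generates $\Z_2$.

\section{Leading subrepresentations}\label{sec.leading}

In Sections \ref{sec.leading}--\ref{sec.irred} we assume $N\ge5$ and $K:=S_N^+\subset G\subset O_N^+$.

\subsection{The angle between two projections}
Let $p_0,p_1,p_2$ be the projections of $f_1\otimes f_1$ onto $f_0,f_1,f_2$. Compressing $e_i\mapsto e_i\otimes e_i$ and multiplying by $\sqrt{N/(N-2)}$ gives an isometry $Y\colon f_1\to f_1\otimes f_1$, which is a real and totally symmetric tensor. Put $e=(N-1)p_0$. Then $p_1=YY^*=(Nb-e)/(N-2)$. Since $Rb=b$ and $Re=1$,
\begin{equation}\label{eq.rot}
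Rp_0=\frac{p_0+p_1+p_2}{N-1},\qquad Rp_1=p_0+\frac{N-3}{N-2}\,p_1-\frac1{N-2}\,p_2.
\end{equation}

\begin{defn}
A \emph{letter} is a representation of $G$ whose restriction to $K$ is $f_1$ or $f_0\oplus f_1$. A \emph{word} $w=x_1\cdots x_k$ is a tensor product of letters. It contains exactly one copy of $f_k$, its \emph{top}. The \emph{leading subrepresentation} $L(w)$ is the smallest $G$-invariant subspace containing the top. We write $\ell(w)=\dim L(w)$.
\end{defn}

Since the top has multiplicity one, $L(w)$ is irreducible. Also $L(ww')\subset L(w)\otimes L(w')$.

Define $\Delta_0=1$, $\Delta_1=N-2$, $\Delta_{k+1}=(N-2)\Delta_k-\Delta_{k-1}$ and $c_k=1/\Delta_k$. The numbers $c_k$ decrease in $k$ and $N$. For $N=5$ we have $c_1=1/3$, $c_2=1/8$, $c_3=1/21$. Estimates of the following kind appear for $O_n^+$ in \cite{VV07}; we need the exact values.

\begin{lem}\label{L.angle}
Let $x,y$ be letters and $w$ a word of length $k\ge1$. Let $A,B,C$ be the projections on $xwy$ given by the tops of $xw$, $wy$ and $w$. The only positive eigenvalues of $A+B-C$ are $1$ on the top, $c_k$ on one copy of $f_{k+1}$, and $c_k/d_k$ on one copy of $f_k$. These copies lie in $f_1\otimes f_k\otimes f_1$.
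\end{lem}
\begin{proof}
We have $A,B\le C$. On a summand where $x$ or $y$ contributes $f_0$, one of $A,B$ vanishes. So we may work in $f_1^{\otimes(k+2)}$. There $A$ and $B$ have rank one on the multiplicity spaces of $f_{k+2},f_{k+1},f_k$ and vanish on the others. It suffices to show that the cosines of the angles between their ranges are $1$, $c_k$ and $c_k/d_k$. The first is clear.

The multiplicity of $f_{k+1}$ is $k+1$. Let $\epsilon_i$, $1\le i\le k+1$, be the map applying $Y$ to the $i$-th leg of $f_{k+1}\subset f_1^{\otimes(k+1)}$. As $(Y^*\otimes1)(1\otimes Y)=Rp_1$, the Gram matrix of the $\epsilon_i$ is tridiagonal, with $1$ on the diagonal and $-1/(N-2)$ next to it. So they form a basis. The range of $A$ is orthogonal to $\epsilon_1,\dots,\epsilon_k$ and that of $B$ to $\epsilon_2,\dots,\epsilon_{k+1}$. Thus the ranges are spanned by the last and the first vector of the dual basis. By Cramer's rule the cosine is $1/\Delta_k$.

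Let $c'$ be the remaining cosine. Lemma~\ref{L.marg} for $K$ gives
$$d_{k+1}^2/d_k=\Tr(AB)=d_{k+2}+c_k^2d_{k+1}+c'^2d_k.$$
Write $q+q^{-1}=\sqrt N$ and $[j]=(q^j-q^{-j})/(q-q^{-1})$. Then $d_k=[2k+1]$ and $\Delta_k=[2k+2]/[2]$, whence $d_{k+1}^2-d_kd_{k+2}=N=c_k^2(d_kd_{k+1}+1)$. This yields $c'=c_k/d_k$.
\end{proof}

\subsection{The induction step}
Keep this notation and put
$$M=(L(xw)\otimes y)\cap(x\otimes L(wy))\supset L(xwy).$$
Suppose that the inclusion is strict. Let $p$ be the projection onto $M\ominus L(xwy)$ and let $\omega=\Tr(p\,\cdot\,)/\Tr p$. Lemma~\ref{L.marg}, applied twice in the case of $C$, gives
\begin{equation}\label{eq.means}
\omega(A)=\frac{d_{k+1}}{\ell(xw)},\qquad\omega(B)=\frac{d_{k+1}}{\ell(wy)},\qquad\omega(C)=\frac{d_k}{\ell(w)}.
\end{equation}
As $p$ kills the top, Lemma~\ref{L.angle} gives $\omega(A+B)\le(1+c_k)\omega(C)$. This proves the following.

\begin{lem}\label{L.step}
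If $\ell(xw),\ell(wy)\le\lambda\,\ell(w)$ and $2d_{k+1}/(\lambda d_k)>1+c_k$, then $L(xwy)=M$.
\end{lem}

The recursion for $d_k$ shows by induction that
\begin{equation}\label{eq.ratio}
d_{k+1}/d_k\ge N-12/5.
\end{equation}

\begin{prop}\label{P.two}
Let $G\subset G_0\subset O_N^+$, and write $L_0,\ell_0$ for the objects defined by $G_0$. Fix a set of letters of $G_0$ such that
\begin{equation}\label{eq.growth}
\ell_0(xw),\ \ell_0(wx)\le(N-1)\,\ell_0(w)
\end{equation}
for all these letters $x$ and all non-empty words $w$ in them. If $L(w)=L_0(w)$ for the words of length at most two, then this holds for all words.
\end{prop}
\begin{proof}
Lemma~\ref{L.step} applies with $\lambda=N-1$. Indeed, for $k=1$ we have $2d_2/d_1^2=2-2N/(N-1)^2\ge11/8>4/3$, and for $k\ge2$ the bound \eqref{eq.ratio} gives at least $13/10>9/8$. By induction on the length, $L(xwy)=M\supset L_0(xwy)\supset L(xwy)$.
\end{proof}

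Note that \eqref{eq.growth} is automatic for letters of dimension $N-1$.

\section{Quantum groups with reducible fundamental representation}\label{sec.red}

We suppress the conjugation by $U$, so $u=v\oplus r$, where $v$ restricts to the matrix $f_1$. By Schur's lemma for $K$, two equivalent representations of $G$ that restrict to the matrix $f_1$ are equal.

\begin{lem}\label{L.xy}
Let $x,y$ have self-adjoint entries and restrict to $f_1$. If $x\otimes y$ is reducible, then $\End_G(x\otimes y)$ contains some $p\in\{p_0,p_1,p_0+p_1\}$. The intertwiner $Rp=\sum\lambda_ip_i$ between $y\otimes y$ and $x\otimes x$ has $\lambda_1>0$. Moreover, $\lambda_1>|\lambda_2|$ unless $p=p_0$.
\end{lem}
\begin{proof}
Take the projection onto $L(xy)^\perp$ and use \eqref{eq.rot} together with $N\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
The listed quantum groups contain $K$: send $\D$ to $1$, and send $o$ and all copies of $a$ to $f_1$. They visibly have the stated $G\irr$. Conversely, let $G$ be given. The algebra $\End_G(v\otimes v)$ is spanned either by $1,p_0$ or by $p_0,p_1,p_2$. Put $v'=rvr$.

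\medskip\noindent\textsc{Case 1.} \textit{$p_1\notin\End_G(v\otimes v)$ and $v\otimes v'$ is irreducible.}

Then $v'\otimes v$ is irreducible too, and $r\ne1$. Proposition~\ref{P.two} applies to $G_0=O_{N-1}^+*\hat\Z_2$ and the letters $v,v'$. By \ref{secc.fusion}(a),(d), every irreducible representation of $G_0$ has the form $L_0(w)$ or $L_0(w)r$. Lemma~\ref{L.kernel} gives $G=G_0$.

\medskip\noindent\textsc{Case 2.} \textit{$p_1\notin\End_G(v\otimes v)$ and $v\otimes v'$ is reducible.}

In Lemma~\ref{L.xy}, the operator $\sum\lambda_i^2p_i$ belongs to $\End_G(v\otimes v)$. Hence $\lambda_1=|\lambda_2|$ and $p=p_0$. So $v\otimes v'$ contains a one-dimensional representation $z$, and Frobenius reciprocity gives $v'=vz$. For $t=zr$ we obtain $rv=vt$. Thus $v=r^2v=vt^2$, and $t$ is a self-adjoint unitary. Taking adjoints of the entries gives $tv=vr$.

Consider the universal $*$-algebra generated by an orthogonal matrix $v$ and self-adjoint unitaries $r,t$ with these relations. It is spanned by the products $\gamma x$, where $\gamma\in\langle r,t\rangle$ and $x$ runs through a basis of $\C[O_{N-1}^+]$ consisting of even and odd elements. Their images under $v\mapsto so$, $t\mapsto srs$ are linearly independent. So this algebra is that of $G_0=O(\{1\})$, and $G\subset G_0$.

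The irreducible representations of $G_0$ are the $\gamma L_0(v^{\otimes k})$ with $\gamma\in\D'$. They stay irreducible on $G$ by Proposition~\ref{P.two}. Let $\Theta$ be the kernel of $\D'\to\C[G]$. It is normal in $\D$, because $\gamma v=v(s\gamma s)$. The subgroup $O(\Theta)\subset G_0$ also preserves irreducibility and has the same kernel. By Lemma~\ref{L.kernel}, $G=O(\Theta)$.

\medskip\noindent\textsc{Case 3.} \textit{$p_1\in\End_G(v\otimes v)$.}

Now $b$ is an intertwiner. By \ref{secc.fusion}(e), $v=sa$, where $a=Y^*(v\otimes v)Y$ satisfies the relations of $K\irr$ and $s$ is a self-adjoint group-like unitary commuting with $a$. Let $\Theta$ be the kernel of $\D\to\C[G]$ and let $\Lambda=\{\gamma\in\D\mid\gamma a\gamma^{-1}=a\}$. Then $G\subset G_0:=S(\Theta,\Lambda)$.

Take as letters the $\gamma a\gamma^{-1}$, $\gamma\Lambda\in\D/\Lambda$. They are pairwise distinct on $G$, hence inequivalent. Each letter $x$ satisfies $x\otimes x\simeq1\oplus x\oplus L(xx)$, where $L(xx)$ is the top. If $x\otimes y$ is reducible, then $\lambda_1>0$ in Lemma~\ref{L.xy} gives $x\simeq y$. Thus Proposition~\ref{P.two} applies. By \ref{secc.fusion}(d), the irreducible representations of $G_0$ are the $L_0(w)\gamma$ with $\gamma\in\D/\Theta$. The one-dimensional ones form the group $\D/\Theta$, which embeds into $\C[G]$. By Lemma~\ref{L.kernel}, $G=G_0$.

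\medskip
Applied to a member of the list, this procedure returns its own case and its own parameters. So the list has no repetitions.
\end{proof}

\section{Quantum groups with irreducible fundamental representation}\label{sec.irred}

Assume that $u$ is irreducible and write $u\otimes u=1\oplus y\oplus L(uu)$. Theorem~\ref{TB} is the combination of Propositions \ref{P.ynonzero} and \ref{P.yzero}.

\subsection{The case of a new intertwiner on four points}

\begin{lem}\label{L.four}
If $y\ne0$, then $y$ is irreducible of dimension $N-1$ or $N$. For each dimension there are at most two possible subspaces $y$, and $T\otimes T$ interchanges them.
\end{lem}
\begin{proof}
Let $y'\subset y$ be non-zero and $G$-invariant, with $y'|_K\simeq if_0\oplus jf_1$. Then $i\le1$. The space $\Mor_K(f_1,u\otimes u)$ has the orthonormal basis $\eta\otimes1$, $1\otimes\eta$, $Y$. On it, $y'$ defines a projection $Q$ of rank $j$. The $K$-fixed unit vector orthogonal to the $G$-fixed one has weight $1-1/N$ on $\eta\otimes\eta$, and the rest of it lies in $f_1\otimes f_1$. Lemma~\ref{L.marg}, applied to $\eta\eta^*$ in either leg, therefore gives
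$$Q_{11}=Q_{22}=\frac jN-\frac{i(N-2)}{N(N-1)}.$$
This forces $j\ge1$. On the other hand, $j=\Tr Q\le2j/N+1$ forces $j\le1$. Hence $y$ is irreducible, and its copy of $f_1$ is the range of an isometry
$$\alpha\,(\eta\otimes1)+\beta\,(1\otimes\eta)+\gamma Y,$$
where $\gamma>0$ and $|\alpha|=|\beta|>0$ depend only on $i$.

Let $p$ be the projection onto $y$. The algebra $\End_G(u\otimes u)$ is spanned by $p$ and the two non-crossing pairings. So $p$ is an eigenvector of $R$ modulo these pairings. Split each leg as $\C\eta\oplus f_1$. The components of $p$ with $\eta$ at exactly one of the legs $1,2,2',1'$ are the tensor $\gamma Y$ multiplied by $\alpha,\beta,\bar\beta,\bar\alpha$ respectively. The components with $\eta$ exactly at $1,2'$ and exactly at $2,1'$ have the coefficients $\alpha\bar\beta$ and $\beta\bar\alpha$. The pairings have none of these components. Thus, for some $\mu$,
$$\beta=\mu\alpha,\qquad\bar\beta=\mu\beta,\qquad\bar\alpha=\mu\bar\beta,\qquad\beta\bar\alpha=\mu\alpha\bar\beta.$$
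It follows that $\mu^2=\mu\neq0$, so $\alpha=\beta$ is real. Only its sign is left, and $T\otimes T$ changes this sign.
\end{proof}

\begin{prop}\label{P.ynonzero}
The quantum groups with $y\ne0$ are the last six of Theorem~\ref{TB}, and these are distinct.
\end{prop}
\begin{proof}
Put $S=(S_{N+1}^+)\irr_+\tiltimes\hat\Z_2$. By \cite[Theorem A]{GW18}, the category of $(S_{N+1}^+)\irr_+$ consists of linear combinations of non-crossing partitions. So this quantum group and $S$ contain $K$, as does $H_N^+$. Conjugation by $T$ fixes $K$ and interchanges the signs $\pm$ \cite[Theorem B]{GW18}.

We have $\dim y=N-1$ for $H_N^+$ and $\dim y=N$ for $S$. Both categories are generated by an intertwiner on four points, hence by the projection onto $y$. By Lemma~\ref{L.four}, after possibly conjugating by $T$, we have $G\subset G_0$ and $L(uu)=L_0(uu)$ with $G_0=S$ or $G_0=H_N^+$.

Let $G_0=S$. By \ref{secc.fusion}(b) for $N+1$, the letter $u$ satisfies \eqref{eq.growth}, and the irreducible representations of $S$ are $L_0(u^{\otimes k})$ and $sL_0(u^{\otimes k})$. Proposition~\ref{P.two} and Lemma~\ref{L.kernel} give $G=S$ if $s\ne1$ on $G$, and $G=(S_{N+1}^+)\irr_+$ otherwise.

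Let $G_0=H_N^+$, with letters $h_0,h_1$. By \ref{secc.fusion}(c), $h_w$ is the leading subrepresentation of the corresponding word. The same rules give, by induction, $\dim h_{w1}=\dim h_{w0}+\dim h_w$. For $w\ne\emptyset$ this is at most $\dim(h_w\otimes h_0)=(N-1)\dim h_w$. Together with conjugation, this proves \eqref{eq.growth}.

The representations $h_0$, $h_1$, $h_{00}$ and $h_{11}$ are irreducible on $G$. The restriction of $h_{01}$ to $K$ is $f_1\oplus f_2$. Its top is killed by $1\otimes\eta\eta^*$, so it is not $G$-invariant by Lemma~\ref{L.marg}. Hence $h_{01}$ is irreducible on $G$, and so is $h_{10}$. Proposition~\ref{P.two} and Lemma~\ref{L.kernel} give $G=H_N^+$.

The six quantum groups are distinguished by the subspace $y$ and by whether $s=1$.
\end{proof}

\subsection{The remaining case}

\begin{prop}\label{P.yzero}
If $y=0$, then $G=O_N^+$.
\end{prop}
\begin{proof}
By Lemma~\ref{L.kernel}, it suffices to prove $L(u^{\otimes j})=V_j$ for all $j$. Assume this for $j\le k+1$, where $k\ge1$. Then $M=V_{k+2}$, and we may take $\lambda=N-1/N$ in Lemma~\ref{L.step}. Using \eqref{eq.ratio}, or the exact value when $N=6$ and $k=1$, we have the following bounds.
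$$\begin{array}{c|cccc}
&N\ge7&N=6,\ k=1&N=6,\ k\ge2&N=5,\ k\ge3\\\hline
2d_{k+1}/(\lambda d_k)\ge&46/35&228/175&6/5&13/12\\
1+c_k\le&6/5&5/4&16/15&22/21
\end{array}$$
Only $N=5$ with $k=1,2$ remains. Here $d_1,d_2,d_3$ are $4,11,29$, and $V_2,V_3$ have dimensions $24,115$. Suppose that the step fails and take $p,\omega$ as in \eqref{eq.means}.

Let $k=2$. Then $\omega(A+B-C)=\frac{58}{115}-\frac{11}{24}=\frac{127}{2760}$. The space $\eta\otimes f_2$ lies in $V_3$, so it has weight $11/115$ in the first three legs. Lemma~\ref{L.angle} gives the contradiction
$$\omega(A+B-C)\le\frac18\Big(\frac{11}{24}-\frac{11}{115}\Big)<\frac{126}{2760}.$$

Let $k=1$. Let $d$ be the rank of $p$ and $j$ the multiplicity of $f_2$ in its range. By \eqref{eq.means} and Lemma~\ref{L.angle},
$$\frac7{60}\,d=\Tr(p(A+B-C))\le\frac{11}3+\frac13.$$
The first term on the right can be dropped if $j=0$, and the second if the range contains no $f_1$. If $j=0$, then $d\le2$, so there is no $f_1$ and $d=0$. If $j\ge3$, then $33\le d\le34$, so there is no $f_1$ and $d\le31$. Both are absurd. Hence $j\in\{1,2\}$.

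The range of $A$ is $f_3\oplus2f_2\oplus f_1$, and all copies of $f_2$ and $f_3$ lie in $V_3$. So the trace of $A$ over the $f_1$-isotypic part of $V_3$ is $\frac{11}{24}\cdot115-51=\frac{41}{24}$. The same holds for $B$. Consequently $\frac{11}{12}d=\Tr(p(A+B))\le11j+\frac{11}3+\frac{41}{12}$, that is,
\begin{equation}\label{eq.upper}
d\le12j+7.
\end{equation}

Let $q\le p$ be the projection onto one copy of $f_2$. This copy lies in $u\otimes V_2$. Since $f_2$ occurs once in $u\otimes f_1$ and not at all in $u\otimes f_0$, the copy lies in $u\otimes(f_2\oplus F)$ for a single copy $F\subset V_2$ of $f_1$. Lemma~\ref{L.marg} and $q\le p$ give $\Tr(q(1-B))\le4d/24$. The same holds for $A$, so $\Tr(q(A+B))\ge22-d/3$. By Lemma~\ref{L.angle} the left-hand side is at most $44/3$, whence $d\ge22$. If $j=2$, we can choose $q$ orthogonal to the eigenspace for $c_1$. Then the left-hand side is at most $11$, whence $d\ge33$. In both cases this contradicts \eqref{eq.upper}.
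\end{proof}

\section{Quantum groups containing the orthogonal group}\label{sec.orth}

Since $B_N\irr=O_{N-1}$, only the first assertion of Theorem~\ref{TC} needs proof. Let $n\ge3$ and $O_n\subset H\subsetneq O_n^+$. By Lemma~\ref{L.kernel}, there is a least $m\ge2$ such that $V_m$ is reducible on $H$. If $m=2$, then $V_2$ splits into its symmetric and antisymmetric parts, so the flip is an intertwiner and $H=O_n$. From now on, $m\ge3$.

We study the rotation on the first new intertwiners, an idea from Jones's work on planar algebras \cite{Jon12}, and combine it with invariance under the Lie algebra of $O_n$. The conflict between a continuous symmetry and uniform marginals that we exploit is in the spirit of the Eastin--Knill theorem \cite{EK09}.

\subsection{Correlations between legs}
Let $P_k$ be the projection onto $V_k$ and let $D_k=\dim V_k$, a polynomial in $n$. We have $D_3=n(n^2-2)$, $D_4=n^4-3n^2+1$ and $D_{k+1}\ge\frac52D_k$. Write $s_{ij}$ for the flip of the legs $i,j$, and $e_{ij}$ for $n$ times the projection onto the fixed vector in these legs.

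Let $X$ run through the self-adjoint matrices $\mathrm i(E_{ab}-E_{ba})/\sqrt{n-1}$, $a<b$, and let $X_i$ be $X$ acting on leg $i$. Put $\Omega_{ij}=\sum_XX_iX_j$. Then
$$\Omega_{ii}=1,\qquad\Omega_{ij}=\frac{s_{ij}-e_{ij}}{n-1}\quad(i\ne j).$$
By Lemma~\ref{L.marg} for $O_n^+$, the number $\gamma_j=\Tr(P_k\Omega_{i,i+j})/D_k$ depends only on $j$. Put $\psi_k=\sum_{i,j=1}^k\gamma_{|i-j|}$.

\begin{lem}\label{L.gamma}
We have $\psi_k=nD_k'(n)/D_k(n)$ and $\gamma_j>0$ for all $j$. In particular, $\gamma_1=1/(n^2-1)$ and $\gamma_2=2/((n^2-1)(n^2-2))$.
\end{lem}
\begin{proof}
The character of $V_k$ at $\exp(\mathrm itX)$ is $D_k(\Tr\exp(\mathrm itX))$. Differentiating twice at $t=0$ and summing over $X$ gives the first formula. For $n=2\cosh\beta$ it reads
$$\psi_k=\coth\beta\,\big((k+1)\coth((k+1)\beta)-\coth\beta\big).$$
This is strictly convex in $k$, and $2\gamma_j=\psi_{j+1}-2\psi_j+\psi_{j-1}$ for $j\ge1$.
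\end{proof}

Put $P=P_m$, $\tr=\Tr/D_m$ and $\A=\End_H(V_m)$, with the inner product $\tr(\xi^*\zeta)$. Let $W\ne0$ be the space of traceless elements of $\A$. Since $V_{m-1}$ is irreducible, the partial traces of $\xi\in W$ over the first and over the last leg vanish. So $W$ consists exactly of the $H$-fixed tensors with $2m$ legs that are killed by all $2m$ contractions of cyclic neighbours. In particular, $RW=W$. Applying Lemma~\ref{L.marg} to $\zeta\zeta^*$ for the rotations $\zeta$ of a unit vector $\xi\in W$, we get
\begin{equation}\label{eq.local}
\langle\xi,A\xi\rangle=\Tr(P_kA)/D_k
\end{equation}
for every operator $A$ acting on $k\le m-1$ cyclically consecutive legs of the tensor $\xi$.

\begin{lem}\label{L.CS}
Let $p\in\A$ be a projection of rank $d>0$. Put $\theta=nd/D_{m-1}$,
$$\sigma=\sum_j\Tr(p\Omega_{1j})/d,\qquad\psi=\sum_{i,j}\Tr(p\Omega_{ij})/d.$$
Then $\theta\ge1$, $\psi=\psi_{m-1}+2\sigma-1$ and $(n^2-1)\sigma^2\le(\theta-1)\psi$.
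\end{lem}
\begin{proof}
The formula for $\psi$ follows from Lemma~\ref{L.marg} for the legs $2,\dots,m$. View $p$ as a tensor of squared Hilbert--Schmidt norm $d$. Its contraction in the legs $1',1$ is $dP_{m-1}/D_{m-1}$. So the state it defines on these two legs gives the weight $\theta/n^2$ to the fixed vector. It is uniform on $V_2$, because $V_2$ is irreducible. Since $X^t=-X$, evaluating $-\Omega_{11'}$ in this state gives
$$0\le\frac1d\sum_X\Tr(pX_1pX_1)=\frac\theta{n^2}-\Big(1-\frac\theta{n^2}\Big)\gamma_1=\frac{\theta-1}{n^2-1}.$$
The operators $X_1+\dots+X_m$ commute with $p$. Now apply the Cauchy--Schwarz inequality to the families $pX_1p$ and $p(X_1+\dots+X_m)$.
\end{proof}

\subsection{The case $m\ge4$}
Write $P=\sum_ap_a$ as a sum of minimal projections of $\A$, with $t_a=\tr p_a$ largest for $a=1$. Let $\nu_a$ be the size of the matrix block of $\A$ containing $p_a$. Put
$$z_a=\tr(p_a\Omega_{1m})/t_a-\gamma_{m-1},\qquad\Sigma=1+2\sum_{j=1}^{m-1}\gamma_j>1,$$
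so that $\sum_at_az_a=0$. Let $\mu=3$ if $m=4$, and $\mu=2$ if $m\ge5$.

\begin{lem}\label{L.z}
For all $a$ we have $\mu|z_a|\le\Sigma(1-t_a)$.
\end{lem}
\begin{proof}
Let $t=\min_at_a$, and let $\kappa$ be the maximum of $|\tr(\xi\Omega_{1m})|$ over unit vectors $\xi\in W$. The vector $\xi=(p_a-t_aP)/\sqrt{t_a(1-t_a)}$ shows that
\begin{equation}\label{eq.kappa}
\frac{|z_a|}{1-t_a}\le\frac\kappa{\sqrt{t_a(1-t_a)}}\le\frac\kappa{\sqrt{t(1-t)}}.
\end{equation}

\medskip\noindent\textsc{Step 1.} \textit{A projection on four legs.}

Let $\Pi=e_{14}(1-s_{23})/(2n)$. Its range consists of the tensors $\delta_{14}S_{23}$ with $S$ antisymmetric, where $\delta=\sum_ie_i\otimes e_i$ and the subscripts indicate legs. Let $\|S\|=1$. The projection of $\delta_{14}S_{23}$ onto $V_4^\perp$ lies in the span of $\delta_{12}S_{34}$, $\delta_{23}S_{14}$, $\delta_{34}S_{12}$. Their Gram matrix is tridiagonal with entries $n$ and $1$, and their inner products with $\delta_{14}S_{23}$ are $-1,0,-1$. So the projection has squared norm $2n/(n^2-2)$, while $\|\delta_{14}S_{23}\|^2=n$. Hence
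$$\Tr(P_4\Pi)=\rho\binom n2,\qquad\rho=\frac{n^2-4}{n^2-2}.$$
Put $x=n^2\ge9$. Then $\rho x^2/D_4=(x^3-4x^2)/(x^3-5x^2+7x-2)$ lies in $[1,5/4]$.

\medskip\noindent\textsc{Step 2.} \textit{The lemma holds for $m\ge5$.}

Let $Q=\sum_XX\otimes1\otimes P_{m-3}\otimes X$. For a unit vector $\xi\in W$ we have $\Tr(\xi\Omega_{1m})=\Tr(\xi Q)$, and $\Tr Q^2=2n^2D_{m-3}/(n-1)$. The tensor $Q$ is fixed by $\Pi$ acting on the legs $2',1',1,2$. By \eqref{eq.local}, the squared Hilbert--Schmidt norm of $\Pi\xi$ is $D_m\rho\binom n2/D_4$. The Cauchy--Schwarz inequality gives
$$\kappa^2\le\frac{\rho n^3D_{m-3}}{D_4D_m}.$$
By Lemma~\ref{L.CS}, $\frac12\ge t\ge t_*:=D_{m-1}/(nD_m)$. As $t_*\le\frac16$, we have $t(1-t)\ge\frac56t_*$. Therefore
$$\frac{\kappa^2}{t(1-t)}\le\frac65\cdot\frac{\rho x^2}{D_4}\cdot\frac{D_{m-3}}{D_{m-1}}\le\frac65\cdot\frac54\cdot\frac4{25}<\frac14,$$
and \eqref{eq.kappa} applies.

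\medskip\noindent\textsc{Step 3.} \textit{The lemma holds for $m=4$.}

The tensors $\delta_{14}X_{23}$ form an orthogonal basis of the range of $\Pi$, with squared norms $2n/(n-1)$. Hence $R^2\Omega_{14}=\pm\frac{2n}{n-1}\Pi$. Let $F\ge0$ be the image of $P\Pi P$ under the trace-preserving conditional expectation onto $\A$. Then $\|F\|\le\tr F/t$, so the component of $F$ in $W$ has squared norm $\tr F^2-(\tr F)^2\le(\tr F)^2(1-t)/t$. Since $RW=W$, it follows that $\kappa\le(x\rho/D_4)\sqrt{(1-t)/t}$. With $d=tD_4$, \eqref{eq.kappa} becomes
\begin{equation}\label{eq.z4}
|z_a|\le(1-t_a)\,x\rho/d.
\end{equation}
It remains to show that $3x\rho/d\le\Sigma$.

Apply Lemma~\ref{L.CS} to a $p_a$ of rank $d$. Here $\theta=d/(x-2)$, and $x\rho\le x-2$. By \eqref{eq.z4}, $z_a\ge-x\rho/d+x\rho/D_4\ge-1/\theta+1/x$. Put $y=1-1/\theta\ge0$. Then $\sigma\ge1+\gamma_1+z_a\ge y+2/x$. We have $\psi=2\sigma+2x/(x-2)$, and $\sigma^2/\psi$ increases with $\sigma>0$. Hence
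\begin{equation}\label{eq.y}
(x-1)\Big(y+\frac2x\Big)^2\le y\theta\Big(2y+\frac4x+\frac{2x}{x-2}\Big),\qquad\theta=1+y\theta.
\end{equation}

Suppose $n\ge4$ and $\theta\le3$, so that $y\le\frac23$. The right-hand side of the inequality \eqref{eq.y} is at most $y(1+3y)(2y+3)\le3y+15y^2$, and the left-hand side is larger. So $\theta>3$ and $3x\rho/d\le3/\theta<1$.

Suppose $n=3$ and $\theta\le2$, so that $y\le\frac12$. The right-hand side is at most $y(1+2y)(2y+\frac{31}{10})\le\frac{21}5y+8y^2$. The left-hand side equals $8y^2+\frac{32}9y+\frac{32}{81}$, which is larger. So $d=7\theta\ge15$, and $3x\rho/d\le\frac97<\frac{37}{28}=1+2\gamma_1+2\gamma_2\le\Sigma$.
\end{proof}

\begin{prop}
The case $m\ge4$ does not occur.
\end{prop}
\begin{proof}
Let $\xi$ run through an orthonormal basis of $W$, and put $w=\dim W=\sum_a\nu_a-1$ and $Z=\sum_a\nu_az_a$. Since $RW=W$, the sum $\sum_\xi\langle\xi,\Omega_{kl}\xi\rangle$ depends only on the cyclic distance $j$ of the legs $k,l$. Call it $g_j$. We have
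$$g_j=w\gamma_j\quad(j\le m-2),\qquad g_{m-1}=w\gamma_{m-1}+Z,\qquad g_m=-w\Sigma-2Z.$$
The first formula is \eqref{eq.local}. The second follows from $P+\sum_\xi\xi\xi^*=\sum_a\nu_ap_a/t_a$, as one sees by passing to a basis of normalized matrix units. The third holds because $O_n$-invariance gives $\sum_l\Omega_{kl}\xi=0$, where $l$ runs through all $2m$ legs.

Write $\tilde X=X_2-X_{m-1}$, and put $J(\zeta)=\sum_X\tr(\zeta^*\tilde X\zeta\tilde X)$ for $\zeta\in\A$. The legs $2,2'$ have distance $3$, and the legs $2,(m-1)'$ have distance $m$. Using $X^t=-X$, we find
\begin{equation}\label{eq.J}
-\sum_\xi J(\xi)=2g_3-2g_m\ge2(w\Sigma+\mu Z).
\end{equation}

The number $I=J(P)+\sum_\xi J(\xi)$ can be computed in any orthonormal basis of $\A$. A block with matrix units $E_{ij}$ contributes
$$\frac1{\tr E_{11}}\sum_X\tr\Big(\big(\textstyle\sum_iE_{1i}\tilde XE_{i1}\big)^2\Big)\ge0.$$
So $I\ge0$, and $I\ge J(p_1)$ if $\nu_1=1$. For any projection $q\in\A$, Lemma~\ref{L.marg} gives
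$$\sum_X\tr(q\tilde XP\tilde X)\le\sum_X\tr(q\tilde X^2)=2(1-\gamma_{m-3})\tr q\le2\tr q.$$
If $t_1\le\frac12$, we get $J(P)-I\le2\le4(1-t_1)$. If $t_1>\frac12$, then $\nu_1=1$, and with $q=P-p_1$ we get
$$J(P)-I\le J(P)-J(p_1)=2\sum_X\tr(q\tilde XP\tilde X)-J(q)\le4(1-t_1).$$
In both cases, \eqref{eq.J} yields $w\Sigma+\mu Z\le2(1-t_1)$.

On the other hand, $\Sigma+\mu z_a\ge0$ by Lemma~\ref{L.z}. Using $\sum_at_az_a=0$, we obtain
$$w\Sigma+\mu Z\ge\sum_a(\Sigma+\mu z_a)-\Sigma=\sum_{a\ne1}\Big(\Sigma+\mu z_a\Big(1-\frac{t_a}{t_1}\Big)\Big).$$
For $a\ne1$ we have $t_a\le t_1\le1-t_a$, so $0\le1-t_a/t_1\le(1-2t_a)/(1-t_a)$. By Lemma~\ref{L.z}, the $a$-th summand is at least $2\Sigma t_a$. Thus $w\Sigma+\mu Z\ge2\Sigma(1-t_1)$. This contradicts $\Sigma>1$.
\end{proof}

\subsection{Half-liberation}
The following proposition finishes the proof of Theorem~\ref{TC}.

\begin{prop}
If $m=3$, then $H=O_n^*$.
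\end{prop}
\begin{proof}
As a representation of $O_n$, we have $V_3=[3]\oplus2[21]\oplus[111]\oplus[1]$. The first three terms form the traceless tensors, and $S_3$ acts on their multiplicity spaces by its three irreducible representations. The last term consists of the tensors $(n+1)\delta_{13}z_2-\delta_{12}z_3-\delta_{23}z_1$, $z\in\C^n$. On it $s_{13}=1$, while $s_{12}$ and $s_{23}$ compress to $-1/(n+1)$.

For a subspace $y\subset V_3$, let $\chi(y)$ be the trace of the compression of $s_{12}+s_{23}-\frac2{n+1}$ to $y$. The flip has mean $1/(n+1)$ on $V_2$, so Lemma~\ref{L.marg} gives $\chi(y)=0$ whenever $y$ is $H$-invariant. With $\beta=n(n-1)(n^2-4)/(3(n+1))$, we have
$$\chi([111])=-\beta,\qquad-\beta<\chi([1])=-\frac{4n}{n+1}<0,\qquad\chi(2[21])<0.$$
A single copy of $[21]$ corresponds to a unit vector $\zeta$ in the two-dimensional representation of $S_3$, where $s_{12}+s_{23}+s_{13}=0$. For this copy,
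$$\chi=-\frac{n(n^2-4)}3\Big(\langle\zeta,s_{13}\zeta\rangle+\frac2{n+1}\Big)\le\beta,$$
with equality exactly when $s_{13}\zeta=-\zeta$.

Let $y\subset V_3$ be an irreducible $H$-subrepresentation not containing $[3]$. By the above, it contains exactly one copy of $[21]$. If it contains $[111]$, then it is the $(-1)$-eigenspace $y_0$ of $s_{13}$ in $V_3$. Suppose that $y_0$ is not $H$-invariant. Then $y$ is $[21]$ or $[21]\oplus[1]$.

In the first case, put $x=n^2$. In Lemma~\ref{L.CS} we have $\psi=3$, $\sigma=(x-2)/(x-1)$ and $\theta=x(x-4)/(3(x-1))$. The inequality becomes $(x-2)^2\le x^2-7x+3$, which is false.

In the second case, the complement of $y$ is irreducible, since a summand without $[3]$ would be $[21]$ or $y_0$. So $W$ is spanned by $\xi=p-(\tr p)P$, where $p$ projects onto $y$, and $\xi$ is an eigenvector of $R$. Expand $\xi$ in the fifteen pairings of six points, which are linearly independent for $n\ge3$. Restriction to the traceless tensors shows that a permutation $g\ne1$ has the coefficient $\frac13\langle\zeta,g^{-1}\zeta\rangle$.

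From $\chi(y)=0$ we get $\langle\zeta,s_{13}\zeta\rangle<0$. As $R$ fixes the pairing $s_{13}$, this implies $R\xi=\xi$. The two 3-cycles $c,c^{-1}$ are rotations of each other, so $\langle\zeta,(c-c^{-1})\zeta\rangle=0$. Lemma~\ref{L.marg} also gives $\langle\zeta,(s_{12}-s_{23})\zeta\rangle=0$. In an eigenbasis of $s_{13}$, the operators $c-c^{-1}$ and $s_{12}-s_{23}$ span the off-diagonal matrices. Hence $s_{13}\zeta=-\zeta$, and $\chi(y)=\beta+\chi([1])>0$. This is a contradiction.

So $y_0$ is $H$-invariant, and $s_{13}P$ is an intertwiner. The projection $1-P$ is a linear combination of $e_{12}$, $e_{23}$, $e_{12}e_{23}$ and $e_{23}e_{12}$, and left multiplication by $s_{13}$ permutes these. Therefore $s_{13}$ is an intertwiner, which means $H\subset O_n^*$. There is no quantum group strictly between $O_n$ and $O_n^*$ \cite[Theorem 4.1]{BBCC}, and $H\ne O_n$. Hence $H=O_n^*$.
\end{proof}

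\section{Examples outside the classification}\label{sec.ex}

Both hypotheses of Theorem~\ref{TA} are needed.

\begin{prop}
There are continuum many quantum groups $S_4^+\subset G\subset B_4^{\#+}$. For every $N\ge4$, there are continuum many quantum groups $S_N\subset G\subset B_N^{\#+}$ with $G\irr=(S_N^+)\irr\tiltimes\hat\Z_2$.
\end{prop}
\begin{proof}
Let $K_0$ be $(S_N^+)\irr$ or $SO_3$, and let $I\subset\N$. Take copies of $\C[K_0]$ indexed by $\Z$, with fundamental representations $a^{(i)}$. Divide their free product by the relations that the copies $i$ and $j$ commute whenever $|i-j|\in I$. The group $\D$ acts on this Hopf algebra by $s\colon i\mapsto-i$ and $r\colon i\mapsto1-i$. The matrix $sa^{(0)}\oplus r$ generates the crossed product and defines a quantum group $G_I$.

If $k\notin I$, then applying the counit to all copies except $0$ and $k$ maps the quotient onto $\C[K_0]*\C[K_0]$. So these two copies do not commute. Thus $G_I$ determines $I$, and $sa^{(0)}$ generates $K_0\tiltimes\hat\Z_2$. Sending $\D$ to $1$ and identifying all the copies shows that $G_I$ contains every classical subgroup of $K_0\times E$. For $K_0=(S_N^+)\irr$, this proves the second assertion.

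For $K_0=SO_3$, we obtain continuum many subcategories of the category of intertwiners of $SO_3$ acting on $\C^3\oplus\C\simeq M_2(\C)$. All of them contain the projection onto $\C$. By \cite{Ban99}, this monoidal $*$-category is isomorphic to that of $S_4^+$ acting on $\C^4$, since both are spanned by the non-crossing partitions with parameter $4$. The first assertion follows by Tannaka--Krein duality.
\end{proof}

\end{document}
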